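# Arbitrarily many temperature windows of decreasing diffusion in a driven periodic system

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Brownian particle in a sinusoidal potential, rocked by a harmonic force, can spread more slowly when it is heated. Simulations have revealed such a temperature window, and approximate models have been used to interpret it. We prove that the effect occurs in the full inertial Langevin equation, and that neither the number of windows nor their depth is bounded. For any $N$ and $R$ there is an open set of masses, driving amplitudes and frequencies for which the diffusion coefficient rises and falls $N$ times as temperature grows, each time by a factor larger than $R$. The proof rests on a controlled reduction to a noisy chaotic map. For uncountably many parameters of that map, the diffusion coefficient has upper limit infinity and lower limit zero as the noise vanishes. The cause is a hierarchy of almost marginal orbits that are alternately running and locked.

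## 1. Introduction

The Sutherland–Einstein relation makes diffusion grow with temperature, but it need not hold away from equilibrium. Spiechowicz, Talkner, Hänggi and Łuczka [1] simulated an inertial particle in a symmetric periodic potential under an unbiased harmonic force. They found a maximum of the diffusion coefficient followed by a minimum. They attributed this to unstable running and locked orbits and reproduced the shape with a three-state Markov chain whose rates were taken from the simulations.

Decreasing diffusion has also been reported for overdamped driving [2], weak damping [3] and ratchets [4]; see [5] for a review. Later work found oscillations as a function of the driving *amplitude* [6], studied their response to temperature [7], and related them to Lyapunov exponents [8]. These studies are numerical or approximate. Existence of an effective diffusion coefficient under space-time periodic forcing is treated rigorously in [9]. We know of no proof of even one decreasing window for the equation of [1], and of no result showing that their number is unbounded.

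There is a parallel literature on diffusion in maps [10]. The climbing sine map has interwoven ballistic and localized parameter windows [11]. Suppression and enhancement of deterministic diffusion by noise were studied through scaling arguments and simulations [12, 13]. For a class of expanding Bernoulli maps, the diffusion coefficient is proved to converge as the noise vanishes [14].

Here we prove that the equation of [1], with its potential and driving unchanged, has arbitrarily many, arbitrarily deep windows. Several ideas in the proof have precedents:

- Replacing fast resonance crossings by kicks is familiar from modulated optical lattices [15].
- The residence time $\sigma^{-2/3}$ at a tangent bifurcation with noise $\sigma$ goes back to [16].
- Small quadratic families near preperiodic critical orbits were described in [17].
- Nested parameter choices produce non-convergent time averages in [18], and non-convergent low-temperature Gibbs states are constructed in [19].

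What we add is control of the long-time diffusion coefficient through all of these steps.

## 2. Model

We use the dimensionless equation of [1],

$$m\ddot x+\dot x=-2\pi\cos(2\pi x)+a\cos(\omega t)+\sqrt{2Q}\,\xi(t).\tag{1}$$

Here $\xi$ is unit Gaussian white noise, $Q$ is proportional to temperature, and $T=2\pi/\omega$ is the driving period. For initial data with finite fourth moments, the diffusion coefficient is

$$D(Q)=\lim_{t\to\infty}\frac{\operatorname{Var}x(t)}{2t}.$$

The product $TD$ measures diffusion in squared lattice periods per driving cycle.

Introduce

$$\mu=m\omega,\qquad \varepsilon=\frac{4\pi^2}{\omega},\qquad z=\frac{2\pi a}{\omega\sqrt{1+\mu^2}},\qquad \sigma=2\pi\sqrt{QT}.\tag{2}$$

The change $(m,a,\omega)\mapsto(\mu,\varepsilon,z)$ is a diffeomorphism of the positive octant. With $s=\omega t-\arctan\mu-\pi/2$ and $2\pi x=\pi/2+z\cos s+y$, equation (1) becomes exactly

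$$\mu y''+y'=\varepsilon\sin(y+z\cos s)+B'(s),\tag{3}$$

where $B$ is a Brownian motion with variance $\sigma^2/\pi$ per unit of $s$.

For large $z$ the force averages out except at the turning points $s\in\pi\mathbb Z$. In section 4 this leads to the noisy climbing sine map

$$X_{k+1}=f(X_k)+\sigma Z_{k+1},\qquad f(x)=f_K(x)=x+K\sin x,\tag{4}$$

with independent standard Gaussians $Z_k$. Its diffusion coefficient is $\mathcal D_K(\sigma)=\lim_n\operatorname{Var}X_n/(2n)$. The map $f$ commutes with the group

$$G=\{x\mapsto\pm x+2\pi l:\ l\in\mathbb Z\}.$$

For $\sigma>0$ the chain (4), taken modulo $2\pi$, has a positive continuous transition density. It therefore converges exponentially, locally uniformly in $(K,\sigma)$, to a unique stationary law $p^{\rm st}$, which is even. The function

$$h(x)=x+\sum_{k\ge0}\mathbb E_x[K\sin X_k]$$

differs from $x$ by a bounded function and commutes with $G$. Moreover, $h(X_k)$ is a martingale. Hence

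$$2\mathcal D_K(\sigma)=\int\operatorname{Var}_x h(X_1)\,p^{\rm st}(dx).\tag{5}$$

In particular, $\mathcal D$ is continuous in $(K,\sigma)$, and the limit defining it is locally uniform.

## 3. Results

**Theorem 1.** Let $N\ge1$, $R>1$ and $0<\alpha<1/3$. There are numbers $0<q_0<q_1<\dots<q_{2N}<1$ and a nonempty open set of parameters $(m,a,\omega)$ on which, at the temperatures $Q_j=q_j/T$,

$$TD(Q_j)>R\,q_j^{-\alpha}\quad(j\text{ odd}),\qquad TD(Q_j)<q_j^{\alpha}/R\quad(j\text{ even}).$$

The function $D$ is continuous on $[Q_0,Q_{2N}]$. Thus it has at least $N$ local maxima, and there are $N$ disjoint temperature intervals across which it falls by a factor exceeding $R^2$.

For the map the alternation never stops.

**Theorem 2.** There are uncountably many $K$ such that, for every $\alpha<1/3$,

$$\limsup_{\sigma\to0}\sigma^{2\alpha}\mathcal D_K(\sigma)=\infty,\qquad \liminf_{\sigma\to0}\sigma^{-2\alpha}\mathcal D_K(\sigma)=0.$$

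We prove Theorem 2 in this section and deduce Theorem 1 in section 4. The letter $C$ denotes positive constants that may change from line to line.

### 3.1. Noiseless dynamics: $\sigma=0$

Let $K>15$. The critical points of $f$ are nondegenerate and are the $G$-images of $c=c_K=\arccos(-1/K)\in(\pi/2,\pi)$. The interval $(-c,c)$ is mapped increasingly onto $(-v,v)$, where $v=c+\sqrt{K^2-1}>5\pi$. The origin is a repelling fixed point with multiplier $\lambda=1+K$.

Call $K_*$ a *crossing parameter* if, for some $n\ge1$ and $l\in\mathbb Z$, the function $K\mapsto f_K^n(c_K)-2\pi l$ changes sign at $K_*$. Let $\mathcal K$ be the closure of the crossing parameters in $(15,\infty)$. It is nonempty because $v$ increases to infinity with $K$.

Call $K$ *marginal* if there are $x_*$, $p\ge1$ and $g\in G$ such that, with $F=g^{-1}\circ f^p$:

1. $F(x_*)=x_*$, $F'(x_*)=1$ and $F''(x_*)\ne0$;
2. $p$ is the least positive integer with $f^p(x_*)\in Gx_*$;
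3. $F^k(c)\to x_*$, and $F^k(c)\neq x_*$ for all $k$.

A marginal parameter is *running* if $g$ is a nonzero translation. It is *locked* if $g$ is a reflection, in which case $f^{2p}(x_*)=x_*$.

**Proposition 1.** The set $\mathcal K$ contains a dense subset of running parameters and a dense subset of locked parameters.

*Proof.* Fix a crossing parameter $K_*$ with its integers $n,l$. We construct marginal parameters of either type arbitrarily near $K_*$, and show that they are limits of crossing parameters.

*Step 1: rescaling.* The linearizing function $\Phi_K(\zeta)=\lim_j f_K^j(\lambda^{-j}\zeta)$ is analytic in $(K,\zeta)$. It satisfies $\Phi_K(\lambda\zeta)=f_K(\Phi_K(\zeta))$ and $\Phi_K'(0)=1$. Iterating the inverse branch $(-v,v)\to(-c,c)$ of $f$ takes every point towards $0$. So $\Phi_K$ maps an interval around $0$ diffeomorphically onto $(-v,v)$, and we write $\Phi_K^{-1}$ for this branch.

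At $K_*$ the orbit of $c$ never returns to $Gc$, since otherwise it could not land on the fixed point $2\pi l$. Consequently, near $(K,y)=(K_*,0)$,

$$\Phi_K^{-1}\big(f_K^n(c+y)-2\pi l\big)=H(K)+\beta(K,y)y^2,\qquad \beta_*:=\beta(K_*,0)\ne0,$$

where $H$ changes sign at $K_*$.

For the locked type take $g(x)=2\pi l-x$. For the running type take $g(x)=x+2\pi l'$ with $l'\in\{l,l-1\}$ nonzero. In both cases $|g(c)-2\pi l|<2\pi$. Write $g'=\pm1$ for the slope of $g$, and put

$$\zeta_K=\Phi_K^{-1}(g(c)-2\pi l),\qquad \kappa=g'\,\Phi'_{K_*}(\zeta_{K_*}).$$

For large $j$ set $p=n+j$, $F=g^{-1}f^p$ and

$$\vartheta=\frac{\lambda^{-j}}{\kappa\beta_*},\qquad M(K)=\frac{\kappa}{\vartheta}\big(\lambda^jH(K)-\zeta_K\big),\qquad \Psi_K(u)=\frac{F(c+\vartheta u)-c}{\vartheta}.$$

Since $f^{p}(c+y)=2\pi l+\Phi_K(\lambda^j(H+\beta y^2))$, we have exactly

$$\Psi_K(u)=\frac{W}{|\kappa|}\int_0^1\Phi_K'\Big(\zeta_K+\theta\frac{\vartheta W}{\kappa}\Big)d\theta,\qquad W=M+\frac{\beta(K,\vartheta u)}{\beta_*}u^2.\tag{6}$$

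At fixed $K$ on opposite sides of $K_*$, $M$ tends to opposite infinities as $j\to\infty$. Hence there are closed intervals $I_j$, converging to $K_*$, on which $0\le M\le1$, with values $0$ and $1$ at the endpoints. By (6), uniformly on $I_j$,

$$\Psi_K(u)=M+u^2+o(1)\tag{7}$$

in $C^2$ on bounded sets of $u$.

*Step 2: tangency.* The continuous function

$$K\mapsto\min_{0\le u\le3}[\Psi_K(u)-u]=M-\tfrac14+o(1)$$

has opposite signs at the ends of $I_j$. Let $K^\circ$ be its zero nearest the positive end. At $K^\circ$ the strictly convex map $\Psi$ touches the diagonal at a single point $u^\circ=\frac12+o(1)$. Since $\Psi'(0)=0$, the orbit of $0$ increases strictly to $u^\circ$. Conditions 1 and 3 hold with $x_*=c+\vartheta u^\circ$.

For $1\le i<n$, the point $f^i(x_*)$ is close to $f_{K_*}^i(c)\notin Gc$. For $n\le i<p$, the point $f^i(x_*)-2\pi l$ equals $\Phi(\lambda^{i-p}(\zeta_K+o(1)))$ and lies in a fixed compact subinterval of $(-c,c)$. This gives condition 2.

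*Step 3: new crossings.* Define $u^\sharp(K)>0$ by

$$\frac{\vartheta}{\kappa}(u^\sharp)^2=\Phi_{K_*}^{-1}(5\pi\operatorname{sgn}\beta_*)-\zeta_{K_*}.$$

Then $u^\sharp\to\infty$ and $\vartheta u^\sharp\to0$ as $j\to\infty$. Formula (6) gives, for large $j$,

$$\Psi_K(u)\ge u^2/C\quad(0\le u\le u^\sharp),\qquad |F(c+\vartheta u^\sharp)-c|>2\pi.$$

Together with (7), the first inequality yields $\Psi_K(u)>u$ on $[3,u^\sharp]$.

Take $K'$ arbitrarily close to $K^\circ$ on the positive side. Then $\Psi_{K'}(u)>u$ on all of $[0,u^\sharp]$, so $\Psi_{K'}^k(0)\ge u^\sharp$ for some $k$. At $K^\circ$ the same iterate is below $u^\circ$. At some intermediate $K''$ it therefore equals $u^\sharp(K'')$.

The analytic function $K\mapsto F^{k+1}(c)$ thus lies in $(0,2\pi)$ at $K^\circ$ and outside $[0,2\pi]$ at $K''$. It crosses $0$ or $2\pi$ in between. Since $G$ preserves $2\pi\mathbb Z$, this is a crossing parameter. Hence $K^\circ\in\mathcal K$. ∎

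### 3.2. Influence of thermal noise: $\sigma>0$

Write $\ell=\ln(1/\sigma)$. In this subsection and in Appendix A, $K$ is a fixed marginal parameter, $\sigma$ is small, and constants do not depend on $\sigma$.

**Proposition 2.** If $K$ is running, then $\mathcal D_K(\sigma)\ge\sigma^{-2/3}\ell^{-10}/C$. If $K$ is locked, then $\mathcal D_K(\sigma)\le C\sigma^{2/3}\ell^{6}$.

The proof needs a local coordinate and two lemmas.

Let $O$ be the union of the $G$-images of the orbit of $x_*$. It avoids $\pi\mathbb Z$, whose points are repelling and fixed, so $G$ acts freely on $O$. Near $O$ there is a $G$-invariant coordinate $w$, vanishing on $O$, with

$$w(f(x))=w+w^2+O(w^3).$$

To construct it, put $w(o+y)=b_oy+d_ob_o^2y^2$ for $o\in O$. The required relations are

$$b_{f(o)}f'(o)=b_o,\qquad d_{f(o)}=d_o+1-\frac{f''(o)}{2b_of'(o)}.$$

They close around the cycle when $b_{x_*}=F''(x_*)/(2p)$.

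Fix a small $\eta>0$ such that $w$ is defined for $|w|\le3\eta$. Call $\mathcal C=\{|w|<\eta\}$ the *channel*. An orbit *follows the cycle* while it stays in the component of $\{|w|<3\eta\}$ containing $o_k=f^k(o_0)$, for some $o_0\in O$. Put $b_k=b_{o_k}$. Only finitely many such sequences occur, and they are periodic and nonzero.

Call the noise *tame* if, for each of these sequences,

$$\Big|\sum_{k=i+1}^{j}b_kZ_k\Big|\le\ell\sqrt{j-i}\qquad(0\le i<j\le1/\sigma).$$

By a Gaussian union bound, tameness fails with probability smaller than any power of $\sigma$. For tame noise, $|Z_k|\le C\ell$. Taylor's formula then gives, along the cycle and for small $\eta$,

$$w_{k+1}=w_k+w_k^2+\sigma b_{k+1}Z_{k+1}+e_k,\qquad |e_k|\le\frac{w_k^2}{100}+C\sigma^2\ell^2.\tag{8}$$

Let $S$ be the interval around $x_*$ where $|w|\le\sigma$. Let $\Gamma=G$ in the running case, and let $\Gamma$ be the translation subgroup in the locked case. Set

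$$w_*=\sigma^{2/3}\ell^2,\qquad n_*=\lceil\sigma^{-2/3}\ell^4\rceil.$$

**Lemma 1.** From any point, with probability at least $1/(C\ell)$, the chain reaches $\Gamma S$ within $Cn_*$ steps and, in the locked case, stays meanwhile within distance $C\ell$ of its starting point. If it starts with $-\eta<w\le0$, the same bound holds with the added requirement that it follows the cycle throughout.

This is proved in Appendix A.

**Lemma 2.** Let $X_0$ have a compactly supported law $\nu$, and let $\tau$ be a possibly randomized stopping time with finite positive mean. Suppose $X_\tau=\gamma(X')$, where $\gamma\in G$ is random and $X'$ has law $\nu$ independently of $\gamma$. Then, with $\bar h=\int h\,d\nu$,

$$2\mathcal D_K(\sigma)=\frac{\mathbb E(\gamma(\bar h)-\bar h)^2}{\mathbb E\tau}.\tag{9}$$

*Proof.* Modulo $G$, the laws of $X_0$ and $X_\tau$ agree. The mean occupation measure of the times $0\le k<\tau$ is therefore invariant, and it equals $\mathbb E\tau\cdot p^{\rm st}$ modulo $G$. By (5) and optional stopping,

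$$\mathbb Eh(X_\tau)=\bar h,\qquad \operatorname{Var}h(X_\tau)=\operatorname{Var}_\nu h+2\mathcal D_K\,\mathbb E\tau.$$

On the other hand, $h(X_\tau)=\gamma(h(X'))$. Given $\gamma$, this has mean $\gamma(\bar h)$ and variance $\operatorname{Var}_\nu h$. Comparing the two expressions for the variance gives (9). ∎

*Proof of Proposition 2.* Let $\nu$ be uniform on $[f(x_*)-\sigma,f(x_*)+\sigma]$. If $X_k\in\gamma S$, the Gaussian law of $\gamma^{-1}X_{k+1}$ dominates $\nu/C$. As in Nummelin's splitting [20], we can toss an auxiliary coin that succeeds with probability $1/C$ and, on success, leaves $\gamma^{-1}X_{k+1}$ with law $\nu$ independently of the past.

Start from $\nu$ and first wait $L=\lfloor\sigma^{-2/3}\ell^{-2}\rfloor$ steps. For tame noise, induction in (8) gives $|w_k|\le2\sigma^{2/3}$ for $k\le L$, and

$$w_L=\sigma\sum_{k=1}^Lb_kZ_k+O(\sigma^{2/3}\ell^{-2}).$$

The Gaussian sum has standard deviation of order $\sigma^{2/3}/\ell$. So, with probability at least $1/3$, the chain follows the cycle and ends with $-\eta<w_L\le0$.

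Next perform successive trials. A trial runs until $\Gamma S$ is reached or the time or distance allowance of Lemma 1 is exceeded. If $\Gamma S$ is reached, take one more step and toss the coin. Let $\tau$ be the time of the first success. Each trial succeeds with conditional probability at least $1/(C\ell)$. Lemma 2 applies, and

$$L\le\mathbb E\tau\le C\sigma^{-2/3}\ell^5.$$

*Running case.* With probability at least $1/(C\ell)$, the first trial succeeds and the chain has followed the cycle since time $0$. Then $\gamma=g^{\tau/p}$ is a translation by at least $2\pi L/p$. By (9),

$$2\mathcal D_K\ge \frac{L^2}{C\ell\,\mathbb E\tau}\ge\frac{\sigma^{-2/3}\ell^{-10}}{C}.$$

*Locked case.* Now $\gamma$ is always a translation, so $|\gamma(\bar h)-\bar h|\le|X_\tau-X_0|+2\sigma$. The cycle is bounded in $\mathbb R$, so the displacement during the waiting period has bounded second moment. Untame noise contributes negligibly, because this displacement has fourth moment at most $CL^4$.

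The displacement in a trial has conditional second moment at most $C\ell^2$, since its last step is bounded by $K+\sigma\max|Z_k|$. Minkowski's inequality gives

$$\|X_\tau-X_0\|_2\le C+C\ell\sum_{i\ge0}\Big(1-\frac1{C\ell}\Big)^{i/2}\le C\ell^2.$$

By (9), $2\mathcal D_K\le C\ell^4/L\le C\sigma^{2/3}\ell^6$. ∎

*Proof of Theorem 2.* For each $n$, consider the sets

$$\{K\in\mathcal K:\ \mathcal D_K(\sigma)>\sigma^{-2/3+1/n}\text{ for some }\sigma<1/n\},$$

$$\{K\in\mathcal K:\ \mathcal D_K(\sigma)<\sigma^{2/3-1/n}\text{ for some }\sigma<1/n\}.$$

They are open in $\mathcal K$ by continuity, and dense by Propositions 1 and 2. Every $K$ in all of them has the asserted property.

By Proposition 2, no parameter is both running and locked. Since both types are dense, the locally compact set $\mathcal K$ has no isolated points. Baire's theorem now shows that the intersection is dense and uncountable. ∎

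## 4. Controlled reduction of the Langevin dynamics to the map

For $K,\delta>0$, let $\mathcal P(K,\delta)$ be the set of $(m,a,\omega)$ for which

$$z^{-1/4}<\mu<\delta,\qquad \Big|\varepsilon\sqrt{2\pi/z}\;e^{i(z-\pi/4)}-K\Big|<z^{-1/2}.\tag{10}$$

This set is open. It is nonempty: take $z\in\pi/4+2\pi\mathbb N$ large and $\varepsilon=K\sqrt{z/2\pi}$.

**Proposition 3.** Fix $K>0$ and $0<\sigma_-<\sigma_+$. For small $\delta$, parameters in $\mathcal P(K,\delta)$ and $\sigma\in[\sigma_-,\sigma_+]$, the coefficient $D$ exists and is continuous in $Q$. Uniformly over these parameters and noise levels,

$$TD-\frac{\mathcal D_K(\sigma)}{2\pi^2}\longrightarrow0\qquad(\delta\to0).\tag{11}$$

*Proof.* Constants here and in Appendix B depend only on $K$ and $\sigma_\pm$ and, where relevant, on the fourth moments of the initial data. Put $r=\mu y'$ and $Y=y+r$.

*One half-period.* Consider $-\pi/2\le s\le\pi/2$, with initial state $(Y_0,r_0)$ and $B(-\pi/2)=0$. Write

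$$\varepsilon\int_{-\pi/2}^se^{iz\cos u}du=K\mathbf 1_{s\ge0}+E(s).$$

Stationary phase gives

$$\int_{-\pi/2}^{\pi/2}e^{iz\cos u}du=\sqrt{2\pi/z}\,e^{i(z-\pi/4)}+O(1/z).$$

An integral over a subinterval at distance $|s|$ from the origin is at most $C\min(z^{-1/2},1/(z|s|))$, by van der Corput's lemma and integration by parts. Using (10), we obtain

$$|E(s)|\le C\min\Big(1,\frac{1}{\sqrt z\,|s|}\Big),\qquad \varrho:=\frac{\|E\|_{L^1}}{\mu}\le Cz^{-1/4}\ln z\le C\sqrt\mu.\tag{12}$$

Let $I(s)=\int_{-\pi/2}^s\varepsilon\sin(y+z\cos u)\,du$ and $\hat r=\sup|r|$. Integration by parts gives

$$I(s)=K\sin y(0)\,\mathbf 1_{s\ge0}+\tilde I(s),\qquad \tilde I(s)=\operatorname{Im}\Big[e^{iy(s)}E(s)-i\int_{-\pi/2}^se^{iy}y'E\,du\Big].$$

Thus $|\tilde I(s)|\le|E(s)|+\varrho\hat r$. With the notation $\bar\phi(s)=\mu^{-1}\int_{-\pi/2}^se^{-(s-u)/\mu}\phi(u)\,du$, equation (3) reads

$$Y=Y_0+I+B,\qquad r=e^{-(s+\pi/2)/\mu}r_0+(I-\bar I)+(B-\bar B).\tag{13}$$

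For small $\delta$ we can absorb the term $\varrho\hat r$, which gives

$$\hat r\le C(1+|r_0|+\sup|B|).\tag{14}$$

The variable $B(s)-\bar B(s)$ is Gaussian with variance at most $C\mu$. Also, the average $\bar\phi$ of $\phi=\tilde I$ is bounded by $\varrho(1+\hat r)$. Evaluating (13) at $s=0$ therefore yields

$$\|y(0)-Y_0-B(0)\|_4\le C\sqrt\mu\,(1+|r_0|).$$

Evaluating it at $s=\pi/2$ then yields

$$\big\|Y(\tfrac\pi2)-Y_0-B(\tfrac\pi2)-K\sin(Y_0+B(0))\big\|_4+\|r(\tfrac\pi2)\|_4\le C\sqrt\mu\,(1+|r_0|).\tag{15}$$

In the next half-period $E$ is replaced by its complex conjugate, so the same estimate holds.

Iterate (15) from $(Y_0,r_0)=(0,0)$. Over any fixed number of half-periods, $Y$ converges in $L^4$, uniformly as $\delta\to0$, to the chain

$$\hat Y_{k+1}=\hat Y_k+B_k(\tfrac\pi2)+K\sin(\hat Y_k+B_k(0)),$$

where the $B_k$ are independent copies of $B$. The variables $X_k=\hat Y_k+B_k(0)$ satisfy (4).

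*Long times.* It remains to exchange $\delta\to0$ with $t\to\infty$. Let $\mathsf P$ be the full-period transition operator of $(Y\bmod2\pi,r)$. Appendix B shows that it has a stationary law and that, uniformly in the parameters,

$$|\mathsf P^k\phi-\langle\phi\rangle_{\rm st}|\le C\theta^k(1+r^2)\quad\text{whenever }|\phi|\le1+r^2,\tag{16}$$

for some $\theta<1$.

Let $\Delta_j$ be the increment of $Y$ in period $j$. By (15), the fourth moments of $r$ and $\Delta_j$ stay bounded. Applying (16) to the conditional mean of $\Delta_{j+k}$ shows that $\operatorname{Cov}(\Delta_j,\Delta_{j+k})=O(\theta^k)$. Applying it to the conditional means of $\Delta_j$, $\Delta_{j+k}$ and their product shows that this covariance differs from its stationary value by $O(\theta^j)$. The difference is thus $O(\theta^{\max(j,k)})$, which is summable in $j$ and $k$. Hence there is a number $\Sigma^2$, independent of the initial law, with

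$$\Big|\operatorname{Var}\sum_{j<n}\Delta_j-n\Sigma^2\Big|\le C.\tag{17}$$

The difference $2\pi x-Y$ and the displacements within one period have bounded second moments. So $D$ exists, and $TD=\Sigma^2/(8\pi^2)$. Finite-time variances are continuous in $\sigma$, so (17) makes $D$ continuous.

Finally, divide (17) by $n$, let $\delta\to0$, and then let $n\to\infty$. A period contains two steps of (4), so $\Sigma^2-4\mathcal D_K(\sigma)\to0$ uniformly. This is (11). ∎

*Proof of Theorem 1.* Take $K$ from Theorem 2 and write $q=\sigma^2/(4\pi^2)$. Choose $\sigma_{2N}>\dots>\sigma_0>0$ successively, with $q_{2N}<1$, so that $\mathcal D_K(\sigma_j)/(2\pi^2)$ is larger than $2Rq_j^{-\alpha}$ for odd $j$ and smaller than $q_j^\alpha/(2R)$ for even $j$. Apply Proposition 3 on $[\sigma_0,\sigma_{2N}]$. For small enough $\delta$, all the required inequalities hold throughout the open set $\mathcal P(K,\delta)$. ∎

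## 5. Discussion

The proof identifies why the diffusion coefficient turns repeatedly. At one noise level, the parameter $K$ cannot be distinguished from a nearby value with a marginal running cycle. The particle then makes ballistic flights lasting about $\sigma^{-2/3}$ half-periods. Weaker noise resolves that this cycle does not quite exist, and the motion is dominated by a marginal locked cycle of longer period. Still weaker noise reveals another running cycle. The competition between running and locked states proposed in [1] can therefore recur at arbitrarily many temperature scales in one system.

The result has limits. The open sets in Theorem 1 lie at large mass, large amplitude and low frequency, and we give no numerical bounds on their location or size. We do not certify the particular point $(m,a,\omega)=(0.9,8.7,0.275)$ simulated in [1]. For the Langevin equation the parameters depend on $N$ and $R$, whereas for the map a single $K$ gives infinitely many windows. Whether one fixed triple $(m,a,\omega)$ can give infinitely many remains open.

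## Appendix A. Proof of Lemma 1

We work with tame noise and restart each stage by the strong Markov property. The probability of untame noise is negligible compared with all lower bounds below.

### A.1. Motion in the channel

For an orbit following the cycle from time $0$, define

$$\bar w_0=0,\qquad \bar w_{k+1}=(1-\sigma^{2/3})\bar w_k+\sigma b_{k+1}Z_{k+1},\qquad u_k=w_k-\bar w_k.$$

The quantity $\bar w_k$ is an average of sums $\sigma\sum_{i=k-n+1}^kb_iZ_i$ over a truncated geometric length $n$ of mean at most $\sigma^{-2/3}$. Tameness gives $|\bar w_k|\le\sigma^{2/3}\ell=w_*/\ell$. By (8), $u_{k+1}-u_k=w_k^2+\sigma^{2/3}\bar w_k+e_k$. Therefore

$$0.95\,u_k^2\le u_{k+1}-u_k\le1.05\,u_k^2\qquad\text{if }|u_k|\ge w_*/2,\tag{A1}$$

and $|u_{k+1}-u_k|\le w_*^2$ otherwise. We draw two consequences.

**(a)** *From $|w|\le w_*$, the chain reaches $3w_*\le w\le4w_*$ along the cycle within $n_*$ steps, with probability at least $1/C$.*

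By (A1), $w$ stays above $-2w_*$. Until it exceeds $3w_*$, its steps are at most $C\sigma\ell$. By (8), while it follows the cycle,

$$w_k\ge w_0+\sigma\sum_{i\le k}b_iZ_i-Ck\sigma^2\ell^2.$$

At $k=n_*$ the last term is $o(w_*)$, and the Gaussian term exceeds $5w_*$ with probability at least $1/C$. This proves (a).

**(b)** *From $-\eta<w\le0$, the chain reaches $\Gamma S$ along the cycle within $Cn_*$ steps, with probability at least $1/(C\ell)$.*

By (A1), it reaches $-w_*\le w\le0$ within $C/w_*$ steps. By (a), it then crosses zero with probability at least $1/C$, and in doing so visits $|w|\le C\sigma\ell$.

Restart there and choose an integer $n\in[\ell^2,\ell^2+2p]$ with $o_n\in\Gamma x_*$. This is possible in the locked case too, because $f^p(x_*)=gx_*$ is then a reflected copy of $x_*$. During these steps $|w_k|\le C\sigma\ell^2$, so

$$w_n=w_0+\sigma\sum_{k\le n}b_kZ_k+O(\sigma^2\ell^6).$$

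The Gaussian term has standard deviation of order $\sigma\ell$. Hence $|w_n|\le\sigma$ with probability at least $1/(C\ell)$.

### A.2. Expansion

Let $P$ consist of $O$ and the forward orbits of all critical points, including those points. It is closed, periodic and forward invariant. By condition 3 it accumulates only on $O$, and only from the side $w<0$. We take $\eta$ so small that $P$ misses $0<w\le3\eta$ and no critical point has $|w|\le3\eta$.

On a component $(x_-,x_+)$ of $\mathbb R\setminus P$, put

$$\rho(x)=\frac1{x-x_-}+\frac1{x_+-x},$$

and put $\rho=\infty$ on $P$. Then $\rho$ is continuous with values in $[1/C,\infty]$, and $\rho\le C/w$ for $0<w\le2\eta$. We claim that

$$\rho(f(x))\,|f'(x)|>\rho(x)\qquad(x\notin P).\tag{A2}$$

This is the usual expansion property of maps with negative Schwarzian derivative [21]; we recall the argument. The Schwarzian is negative because $f'''f'-\frac32f''^2\le K-K^2<0$.

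The claim is trivial if $f(x)\in P$. Otherwise let $A'$ be the component of $\mathbb R\setminus P$ containing $f(x)$, and let $A$ be the component of $f^{-1}(A')$ containing $x$. Then $A$ misses $P$, and $f:A\to A'$ is a diffeomorphism. Compose it with a Möbius map so that it fixes $x$ and both ends of $A$. Its derivative then equals $1$ somewhere on each side of $x$. A negative Schwarzian excludes a positive local minimum of the derivative, so the derivative at $x$ exceeds $1$. Möbius maps preserve the interval densities above, and the density of $A$ is at least $\rho$. This proves (A2).

Let $\mathcal W$ be the open set of points whose noiseless orbit enters $-\eta<w<0$. It contains $P\setminus O$. The set $P\setminus\mathcal C$ is finite modulo $2\pi$, so it has an open periodic neighbourhood $\mathcal N$ with closure in $\mathcal W$. Put

$$\mathcal T=\mathcal N\cup\{-\eta<w\le w_*\}.$$

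Consider a tame orbit $x_k$ that avoids $\mathcal T$, and let $J_k=\prod_{i<k}|f'(x_i)|$. Call a time *exterior* if $x_k\notin\mathcal C$. The complement of $\mathcal C\cup\mathcal N$ is compact modulo $2\pi$ and misses $P$. On it, $\rho$ is bounded. By (A2) and compactness, each step from an exterior time multiplies $\rho(x_k)J_k$ by at least some $\Lambda>1$.

Between exterior times the orbit makes *passages* through $w_*<w<\eta$. By (A1), each passage lasts at most $C/w_*$ steps and ends at a time $n$ with $\eta\le w_n<2\eta$. During a passage,

$$\frac{\partial w_{k+1}}{\partial w_k}=1+2w_k+O(w_k^2+\sigma\ell)\ge1+1.9\,u_k\ge\Big(\frac{u_{k+1}}{u_k}\Big)^{7/4}.$$

Hence

$$J_k\le Cu_k^{7/4}J_n,\qquad \sum_{\rm passage}J_k\le CJ_n\sum u_k^{-1/4}(u_{k+1}-u_k)\le CJ_n.\tag{A3}$$

A complete passage does not decrease $\rho J$. Indeed, if it starts at $w\le\eta'$, then (A3) and $\rho\le C/w$ give a gain of at least $w^{-3/4}/C$. This exceeds $1$ for a small fixed $\eta'$. If it starts at $w>\eta'$, then (A2) and compactness apply to every step.

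Now let $n\le1/\sigma$ be an exterior time preceded by $i$ others, and suppose the orbit avoids $\mathcal T$ through time $n$. Summing a geometric series over the exterior times and using (A3), we get

$$\min_{k\le n}|f'(x_k)|\ge\frac1C,\qquad \sum_{k\le n}J_k\le CJ_n,\qquad J_n\ge\frac{\Lambda^i}{C}.\tag{A4}$$

These estimates also hold for $\sigma=0$, with $w_*=0$ and no restriction on time. They imply that $\mathcal W$ is dense. Suppose an open interval missed $\mathcal W$. All iterates of $f$ would be monotone on it, since the critical points lie in $\mathcal W$. No point of it could land on $O\subset\overline{\mathcal W}$. So (A4), with the channel derivative bound, would give $J_k\to\infty$ at each of its points. By Fatou's lemma, its images would become longer than $2\pi$ and contain a critical point, a contradiction.

### A.3. Return to the channel

After one step from any point $x$, the position $y$ has density at least $1/(C\sigma)$ on $A'=[f(x)-2\sigma,f(x)+2\sigma]$. Let $A$ be the middle half of $A'$. Fix a tame realization of the subsequent noise, and let $x_k(y)$ be the orbit starting at $y$.

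By (A4), each $y\in A$ satisfies one of two alternatives within $C\ell$ exterior steps, and hence within $C\ell/w_*\le n_*$ steps in total:

1. its orbit enters $\mathcal T$; or
2. it reaches an exterior time $n$ at which (A4) holds and $J_n\ge1/\sigma$.

In the second case consider $|y'-y|\le\theta/J_n$, with a small fixed $\theta<1$. We use a standard distortion estimate (cf. [22]). As long as $J_i(y')/J_i(y)\in[\frac12,2]$ for $i<k$, the two orbits are at most $2\theta J_i/J_n$ apart at those times. By (A4),

$$\Big|\ln\frac{J_k(y')}{J_k(y)}\Big|\le C\theta\sum_{i<k}\frac{J_i}{J_n}\le C\theta<\ln2.$$

By induction this holds up to time $n$. The interval $|y'-y|\le\theta/J_n$ lies in $A'$ and is thus mapped, with distortion at most $4$, onto an interval of length at least $\theta$.

Since $\mathcal W$ is open and dense, it contains a closed periodic set $\mathcal W_0\supset\mathcal N$ having measure at least $1/C$ in every interval of length $\theta$. A fraction at least $1/C$ of each interval just constructed therefore reaches $\mathcal W_0$. By the Vitali covering lemma, the points of $A'$ that reach $\mathcal T\cup\mathcal W_0$ have measure at least $\sigma/C$. By compactness, a tame orbit from $\mathcal W_0$ enters $-\eta<w<0$ in a bounded number of steps. Averaging over the noise gives the following statement.

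**(c)** *From any point, the chain reaches $-\eta<w\le w_*$ within $Cn_*$ steps, with probability at least $1/C$.*

If the starting point has $3w_*\le w\le4w_*$, every $y\in A$ begins a passage with $2w_*\le w\le5w_*$. At its end, (A3) gives $J_n\ge w_*^{-7/4}/C>1/\sigma$. So every $y\in A$ either enters $\mathcal N$ at that time or satisfies the second alternative. The same covering argument gives:

**(d)** *From $3w_*\le w\le4w_*$, the chain reaches $-\eta<w<0$ within $Cn_*$ steps, with probability at least $1/C$.*

In the locked case, each passage moves the particle by at most $C$, because the cycle is bounded in $\mathbb R$. Each exterior step moves it by at most $K+1$. The neighbouring orbits used above stay within $C\theta$ of their reference orbits. The displacements in (c) and (d) are therefore at most $C\ell$.

To finish, apply (c). If the point reached has $w>0$, apply (a) and then (d). Finally apply (b). This proves the first assertion of Lemma 1, and (b) is the second. ∎

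## Appendix B. Uniform mixing of the Langevin dynamics

We prove (16). Put $V=r^2$. For small $\delta$, estimate (15) gives

$$\mathsf PV\le V/2+1.\tag{B1}$$

We first show that the transition laws from any two states $\mathsf x,\tilde{\mathsf x}$ with $V\le8$ overlap uniformly.

Choose lifts with $|Y-\tilde Y|\le\pi$. Drive two solutions $y$ and $\tilde y=y+d$ with the same noise, and apply an additional force to the second. Measure their mismatch by $|d|+\mu|d'|$, which is initially at most $C$. By (14), the first solution satisfies $\hat r\le C$ on an event $\Omega$ of probability at least $3/4$.

Split $[-\pi/2,-\pi/4]$ into three equal intervals. On each, let $d_0$ solve $\mu d_0''+d_0'=0$ with the current data of $d$. Let $\psi$ be a fixed smooth cutoff, equal to $1$ near the left end and $0$ near the right end. Put

$$\mathsf f=\mu(\psi d_0)''+(\psi d_0)'=\mu\psi''d_0+2\mu\psi'd_0'+\psi'd_0.$$

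Both $|\mathsf f|$ and $|\psi d_0|+\mu|(\psi d_0)'|$ are at most $C$ times the mismatch at the left end.

On the first two intervals apply the force $\mathsf f$. The error $e=d-\psi d_0$ has zero initial data and satisfies

$$e+\mu e'=\operatorname{Im}\int\big(e^{i(y+d)}-e^{iy}\big)\,dE.$$

Here $|E|\le Cz^{-1/2}$ by (12). Integration by parts gives

$$\sup(|e|+\mu|e'|)\le\frac{C(1+\hat r)}{\mu\sqrt z}\,\sup(|d|+\mu|d'|).$$

On $\Omega$ the prefactor is at most $Cz^{-1/4}$, by (10). Each of the two stages therefore multiplies the mismatch by at most $Cz^{-1/4}$, leaving at most $Cz^{-1/2}$.

On the third interval apply the force

$$\mathsf f-\varepsilon\big[\sin(y+\psi d_0+z\cos s)-\sin(y+z\cos s)\big].$$

Then $d=\psi d_0$ exactly, and the solutions merge. Since $\varepsilon\le C\sqrt z$, this force is also bounded by $C$ on $\Omega$.

Truncate the adapted force at that bound, which changes nothing on $\Omega$. Because $\sigma\ge\sigma_-$, Girsanov's theorem and the Cauchy–Schwarz inequality give, for every measurable set $A$,

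$$\mathsf P(\mathsf x,A)\le\tfrac14+C\,\mathsf P(\tilde{\mathsf x},A)^{1/2}.$$

Thus $\mathsf P(\mathsf x,A)\ge\frac12$ forces $\mathsf P(\tilde{\mathsf x},A)\ge1/C$. The two transition laws can therefore be coupled to agree with probability at least some uniform $\alpha_0>0$.

We conclude with the weighted metric of Hairer and Mattingly [23]. Give distinct states the distance $2+\beta_0V_+$, where $V_+=V(\mathsf x)+V(\tilde{\mathsf x})$ and $\beta_0=\alpha_0/2$.

If $V_+\ge8$, then by (B1) the expected distance after one period is at most $2+\frac34\beta_0V_+$. If $V_+<8$, the coupling gives at most

$$2(1-\alpha_0)+\beta_0(V_+/2+2)=2-\alpha_0+\beta_0V_+/2.$$

In both cases the distance contracts by a uniform factor $\theta<1$. This yields a unique stationary law, with $\langle V\rangle_{\rm st}\le2$, and the estimate (16). ∎
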